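\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{\Large\bf Lipschitz representations of actions of Polish groups\\ and of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
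Let $\Lip_1(G)$ be the shift space of $1$-Lipschitz functions from a group $G$, with any compatible right-invariant metric, to $[0,1]$. We prove three results.
\begin{enumerate}
\item If $G$ is Polish, every Borel action of $G$ on a standard Borel space has an equivariant Borel injection into $\Lip_1(G)$.
\item If $G$ is second countable and locally compact, with identity component $G^\circ$, a compact metrizable $G$-space $X$ embeds into $\Lip_1(G)$ if and only if it embeds into $C(G,[0,1])$, if and only if $\Fix(X,G^\circ)$ embeds into $C(G/G^\circ,[0,1])$. For connected $G$ this means that $\Fix(X,G)$ embeds into $[0,1]$.
\item This fixed point criterion fails for every abelian Polish group that is not locally compact, and for the unitary group of $\ell^2$, even if $\Lip_1(G)$ is replaced by an arbitrary compact metrizable $G$-space.
\end{enumerate}
The first result removes local compactness from a theorem of Gutman and Huo. The second was known for connected Lie groups, and its connected case answers a question of Gutman, Huo and Ouyang.

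\medskip
\noindent{\it Keywords:} Bebutov--Kakutani theorem; Eberlein's theorem; Universal $G$-spaces; Polish groups; Locally compact groups; Lipschitz functions.\\
{\it 2020 AMS Subject Classification: 37B05; 54H05; 54H15; 22D05.}

\tableofcontents

\section{Introduction}

Let $G$ be a Polish group with a compatible right-invariant metric $d$. The $1$-Lipschitz functions $G\to[0,1]$ form a compact metrizable space $\Lip_1(G)=\Lip_1(G,d)$, on which $G$ acts by $(g\varphi)(h)=\varphi(hg)$. Eberlein \cite{Ebe73} discovered that every free measure-preserving flow can be realized by an invariant measure on $\Lip_1(\R)$. Gutman and Huo extended this as follows.

\begin{thm}[{\cite[Theorem 1.2]{GH25}}]\label{thm:GH}
If $G$ is second countable and locally compact, every Borel system $(X,\mathcal B,G)$ has an equivariant Borel injection into $\Lip_1(G)$.
\end{thm}

\noindent
Their proof is built on lacunary cross-sections, which actions of general Polish groups need not have. Our first result is that the conclusion holds nevertheless.

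\begin{thm}\label{thm:Borel}
If $G$ is any Polish group, every Borel system $(X,\mathcal B,G)$ has an equivariant Borel injection into $\Lip_1(G)$.
\end{thm}

In particular, by pushing measures forward, $\Lip_1(G)$ is a topological model for every probability-preserving Borel action of $G$. The usual universal Borel $G$-spaces are countable powers: the space of sequences of closed subsets of $G$, due to Becker and Kechris \cite{BK96}, and $\Lip_1(G)^\N$ (see \cite{Hjo99,JZ21}). We show that one Lipschitz function can encode a whole sequence of closed sets.

Next we turn to continuous actions on compact metrizable spaces. The Bebutov--Kakutani theorem \cite{Beb40,Kak68} says that a flow embeds into $C(\R,[0,1])$ exactly when its fixed point set embeds into $[0,1]$. Jaworski \cite{Jaw74} and Chen \cite{Che75} extended this criterion to larger classes of connected groups, including the locally compact ones. For the compact target $\Lip_1(G)$ it was proved by Gutman, Jin and Tsukamoto for $G=\R$ \cite{GJT19}, by Gutman and Huo for weakly locally free $\R^k$-actions \cite[Theorem 1.5]{GH25}, and by Gutman, Huo and Tsukamoto for all $\R^k$-actions \cite{GHT25}. The most general result we know of is due to Gutman, Huo and Ouyang.

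\begin{thm}[{\cite[Theorem 1.1]{GHO26}}]\label{thm:GHO}
For a connected Lie group $G$, a topological dynamical system $(X,G)$ embeds into $\Lip_1(G)$ if and only if $\Fix(X,G)$ embeds into $[0,1]$.
\end{thm}

\noindent
They ask whether this holds for connected second countable locally compact groups with a proper metric \cite[Problem 1.3]{GHO26}, and they observe that it fails for $\R\times\Z/2\Z$. The embedding problem for locally compact groups that need not be connected is raised in \cite{GH25}. Our main theorem treats all such groups and all metrics. We write $G^\circ$ for the identity component of $G$.

\begin{thm}\label{thm:main}
Let $G$ be a second countable locally compact group with any compatible right-invariant metric. For a topological dynamical system $(X,G)$ the following are equivalent.
\begin{enumerate}[$(1)$]
\item $(X,G)$ embeds into $\Lip_1(G)$.
\item $(X,G)$ embeds into $C(G,[0,1])$.
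\item $(\Fix(X,G^\circ),G/G^\circ)$ embeds into $C(G/G^\circ,[0,1])$.
\end{enumerate}
\end{thm}

Thus the Lipschitz condition never obstructs an embedding, and neither do the points moved by $G^\circ$.

\begin{cor}\label{cor:main}
Let $(X,G)$ be as in Theorem \ref{thm:main} and put $Y=\Fix(X,G^\circ)$.
\begin{enumerate}[$(a)$]
\item If $G$ is connected, $(X,G)$ embeds into $\Lip_1(G)$ if and only if $\Fix(X,G)$ embeds into $[0,1]$.
\item If $G$ is a Lie group, $(X,G)$ embeds into $\Lip_1(G)$ if and only if $(Y,G/G^\circ)$ embeds into the cubical shift $[0,1]^{G/G^\circ}$.
\item If $Y$ is finite-dimensional and $\dim\{y\in Y:\#(Gy)\le n\}<n/2$ for all $n\geq1$, for instance if $Y=\emptyset$, then $(X,G)$ embeds into $\Lip_1(G)$.
\end{enumerate}
\end{cor}

Part $(a)$ answers the question from \cite{GHO26}. Every $G/G^\circ$-system occurs as a set $Y$, so condition $(3)$ contains the classical embedding problem for $[0,1]^\Z$ (see \cite{GT20,DL25}), which we do not address.

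Theorem \ref{thm:main} is deduced from a more precise statement, in which the map is prescribed on $Y$ and is generic elsewhere.

\begin{thm}\label{thm:generic}
Let $G$ be a second countable locally compact group, and suppose that the closed unit ball of $d$ is compact. Let $(X,G)$ be a topological dynamical system, $Y=\Fix(X,G^\circ)$, and let $h_0:Y\to\Lip_1(G)$ be continuous and equivariant. Then the space of continuous equivariant extensions $\Phi:X\to\Lip_1(G)$ of $h_0$ is non-empty. In the compact-open topology it has a dense $G_\delta$ subset whose members satisfy
\[
\Phi(x)\neq\Phi(y)\qquad\text{whenever } x\in X\setminus Y,\ y\in X,\ x\neq y.
\]
In particular, if $h_0$ is an embedding, so is its generic extension.
\end{thm}

The proof follows the Baire category scheme of \cite{GJT19,GH25,GHT25}, which gives this statement for Euclidean $\R^k$, and it uses one-parameter subgroups as in \cite{Jaw74,Che75}. The perturbation is of a different kind and needs no local sections. We first make a function differentiable along one-parameter subgroups, with almost no increase of its Lipschitz constant. We then add a small corner near one of the two points to be separated. The main difficulty lies in the first step: conjugation need not be Lipschitz for $d$, so the usual estimate for a convolution is unavailable. We replace it by a commutator estimate in the style of Friedrichs \cite{Fri44}.

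Since Theorem \ref{thm:Borel} holds for all Polish groups, one may hope that Corollary \ref{cor:main}$(a)$ holds for all connected Polish groups. This is false.

\begin{defn}\label{def:star}
A Polish group $G$ has \textbf{property $(\star)$} if there is a neighborhood $U$ of $e$ with the following feature: for every neighborhood $V$ of $e$ there is a neighborhood $W$ of $e$ such that $V\not\subset AWA$ for every finite $A\subset U$.
\end{defn}

\begin{thm}\label{thm:negative}
Let $G$ be a Polish group with property $(\star)$, and let $(Z,G)$ be any topological dynamical system, for example $\Lip_1(G,d)$ or $\Lip_1(G,d)^\N$. There is a compatible right-invariant metric $d'$ on $G$ such that the system $\Lip_1(G,d')$, whose fixed point set is homeomorphic to $[0,1]$, does not embed into $Z$.
\end{thm}

Property $(\star)$ is a weak form of strong non-local compactness, a notion originating with Solecki and studied in \cite{Mal08,Ros13}. It holds for the unitary group of $\ell^2$ with the strong topology. It also holds for every non-locally compact Polish group that is abelian, has a compatible bi-invariant metric, or is a Banach--Lie group (Proposition \ref{prop:star}). Hence \emph{a connected group in one of these three classes satisfies the criterion of Corollary \ref{cor:main}$(a)$ if and only if it is locally compact}.

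\begin{rem}
We do not know whether the last statement holds for all connected Polish groups. Property $(\star)$ cannot simply be replaced by failure of local compactness in Theorem \ref{thm:negative}: Proposition \ref{prop:exotic} gives a totally disconnected counterexample.
\end{rem}

\section{Preliminaries}

\subsection{General notation and standing conventions}
Throughout, $G$ is a Polish group with identity $e$, and $d$ is a compatible right-invariant metric on $G$. Second countable locally compact groups are assumed Hausdorff, so they are Polish. We write $|g|=d(g,e)$ and $B_r=\{g\in G:|g|<r\}$. Right-invariance gives
\[
d(g,h)=|gh^{-1}|,\qquad |g^{-1}|=|g|,\qquad |gh|\le|g|+|h|.
\]
The supremum norm is $\|\cdot\|_\infty$, and $t_+=\max\{t,0\}$. Haar measures on compact groups have total mass one, and $\N=\{1,2,\dots\}$.

\subsection{Borel systems}
A \textbf{Borel system} $(X,\mathcal B,G)$ consists of a standard Borel space and a Borel action $G\times X\to X$. We shall use the following theorem of Becker and Kechris.

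\begin{thm}[{\cite[Theorem 5.2.1]{BK96}}]\label{thm:BK}
For every Borel system $(X,\mathcal B,G)$ there is a Polish topology on $X$ which generates $\mathcal B$ and makes the action continuous.
\end{thm}

\subsection{Topological dynamical systems}
A \textbf{topological dynamical system} (t.d.s.) $(X,G)$ is a jointly continuous action of $G$ on a compact metrizable space $X$. An \textbf{embedding} of $(X,G)$ into a $G$-space is an injective continuous equivariant map. For a subgroup $H\le G$, the set of points fixed by all elements of $H$ is denoted by $\Fix(X,H)$. Since $G^\circ$ is normal, the closed set $\Fix(X,G^\circ)$ is $G$-invariant, and $G/G^\circ$ acts continuously on it.

\subsection{Spaces of Lipschitz functions}\label{subsec:Lip}
We give $C(G,[0,1])$ the compact-open topology and the action $(g\varphi)(h)=\varphi(hg)$. On the invariant subspace $\Lip_1(G)$ this topology agrees with pointwise convergence, and even with pointwise convergence on a countable dense subset of $G$. Hence $\Lip_1(G)$ is compact and metrizable, and the evaluation maps generate its Borel $\sigma$-algebra. The inequality
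\[
|\varphi'(hg')-\varphi(hg)|\le d(hg',hg)+|\varphi'(hg)-\varphi(hg)|
\]
shows that $(\Lip_1(G),G)$ is a t.d.s. Its fixed points are the constant functions.

\begin{defn}
Let $G$ act on a set $X$ and let $f:X\to\R$. The \textbf{orbit map} $\Phi_f$ and the \textbf{orbital Lipschitz constant} $\Lip(f)\in[0,\infty]$ are defined by
\[
\Phi_f(x)(g)=f(gx),\qquad \Lip(f)=\sup_{x\in X,\ g\ne e}\frac{|f(gx)-f(x)|}{|g|}.
\]
\end{defn}

The map $\Phi_f$ is equivariant. If $0\le f\le1$, it takes values in $\Lip_1(G)$ exactly when $\Lip(f)\le1$. For a t.d.s.\ $(X,G)$, the continuous equivariant maps $\Phi:X\to C(G,[0,1])$ are precisely the maps $\Phi_f$ with $f\in C(X,[0,1])$; one recovers $f$ by $f(x)=\Phi(x)(e)$. Under this correspondence, the compact-open topology on equivariant maps into $\Lip_1(G)$ becomes the topology of the norm $\|f\|_\infty$.

The maximum and the minimum of $f$ and $f'$ have orbital Lipschitz constant at most $\max\{\Lip(f),\Lip(f')\}$. The bounded functions with $\Lip(f)<\infty$ form an algebra.

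\subsection{Locally compact groups}
A \textbf{one-parameter subgroup} is a continuous homomorphism $\gamma:\R\to G$. Its image lies in $G^\circ$, and therefore in every open subgroup. We need three classical facts, for which we refer to \cite[Chapters II and IV]{MZ55}; for the second, see also \cite[Chapter 4]{HM07}.

\begin{thm}\label{thm:structure}
Let $G$ be a second countable locally compact group.
\begin{enumerate}[$(1)$]
\item (Gleason--Yamabe) There is an open subgroup $G_1\le G$ such that every neighborhood of $e$ contains a compact normal subgroup $N$ of $G_1$ for which $G_1/N$ is a Lie group.
\item The one-parameter subgroups of $G$ generate a dense subgroup of $G^\circ$.
\item (van Dantzig) The group $G/G^\circ$ has a decreasing sequence of compact open subgroups forming a neighborhood base at the identity.
\end{enumerate}
\end{thm}

\begin{defn}
Let $(X,G)$ be a t.d.s. A function $F\in C(X)$ is \textbf{orbitally $C^1$} if, for every one-parameter subgroup $\gamma$, the derivative
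\[
D_\gamma F(x)=\frac{d}{dt}\Big|_{t=0}F(\gamma(t)x)
\]
exists at every $x\in X$ and is continuous in $x$.
\end{defn}

\noindent
In this case $t\mapsto F(\gamma(t)x)$ is differentiable on $\R$, with derivative $D_\gamma F(\gamma(t)x)$.

\section{Eberlein's theorem for Borel actions of Polish groups}

\subsection{Auxiliary lemma}
For a closed subset $A$ of a metric space $(M,d)$ put $u_A(z)=\min\{1,d(z,A)\}$, with $u_\emptyset\equiv1$.

\begin{lem}\label{lem:coding}
A sequence $(A_n)_{n\in\N}$ of closed subsets of $M$ is determined by the function $\varphi=\sum_{n\ge1}4^{-n}u_{A_n}$.
\end{lem}

\begin{proof}
Suppose that $\psi=u_A+v$, where $A$ is closed and $v:M\to[0,\frac13]$ is $\frac13$-Lipschitz. We claim that
\begin{equation}\label{eq:decode}
A=\Big\{z\in M:\ \psi(z)\le\tfrac13\ \text{ and }\ \psi(z)\le\psi(z')+\tfrac13d(z,z')\ \text{ for all }z'\in M\Big\}.
\end{equation}
If $z\in A$, then $\psi(z)=v(z)$, and both conditions follow from $v\le\psi$ and the assumptions on $v$. Conversely, let $z$ satisfy them. Then $u_A(z)<1$, so $A\neq\emptyset$ and $u_A(z)=d(z,A)$. For every $z'\in A$,
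\[
d(z,A)\le v(z')-v(z)+\tfrac13d(z,z')\le\tfrac23d(z,z').
\]
Taking the infimum over $z'\in A$ gives $d(z,A)=0$. This proves \eqref{eq:decode}.

Now let $\psi_n=\sum_{m\ge n}4^{n-m}u_{A_m}$. Since $\sum_{j\ge1}4^{-j}=\frac13$, formula \eqref{eq:decode} recovers $A_n$ from $\psi_n$. As $\psi_1=4\varphi$ and $\psi_{n+1}=4(\psi_n-u_{A_n})$, the lemma follows by induction.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:Borel}]
By Theorem \ref{thm:BK} we may take $X$ to be Polish and the action to be continuous. Let $(U_n)_{n\in\N}$ be a base of open sets of $X$. As in the construction of a universal space in \cite[\S2.6]{BK96}, attach to $x\in X$ the closed sets
\[
A_n(x)=\overline{\{h\in G:hx\in U_n\}}.
\]
They determine $x$. Indeed, if $y\ne x$, choose $n$ with $x\in U_n$ and $y\notin\overline{U_n}$. Then $e\in A_n(x)$, while $e\notin A_n(y)$ because $A_n(y)\subset\{h:hy\in\overline{U_n}\}$. By Lemma \ref{lem:coding}, the map
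\[
\Phi:X\to\Lip_1(G),\qquad \Phi(x)=\sum_{n\ge1}4^{-n}u_{A_n(x)},
\]
is injective. We have $A_n(gx)=A_n(x)g^{-1}$, so right-invariance gives $u_{A_n(gx)}(h)=u_{A_n(x)}(hg)$. Hence $\Phi$ is equivariant. Finally, for $h\in G$ and $0<t\le1$, the set
\[
\{x\in X:u_{A_n(x)}(h)<t\}=\bigcup_{g:\,d(g,h)<t}g^{-1}U_n
\]
is open. Thus $x\mapsto\Phi(x)(h)$ is Borel for every $h$, and so $\Phi$ is Borel.
\end{proof}

\section{The embedding theorem for locally compact groups}\label{sec:lc}

In this section $G$ is second countable and locally compact, $(X,G)$ is a t.d.s., and $Y=\Fix(X,G^\circ)$.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:generic} assuming Theorem \ref{thm:density} below]
Let $f_0(y)=h_0(y)(e)$ for $y\in Y$. By Subsection \ref{subsec:Lip}, the space of extensions of $h_0$ is identified with
\begin{equation}\label{eq:L}
\cL=\{f\in C(X,[0,1]):\ \Lip(f)\le1,\ f|_Y=f_0\}.
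\end{equation}
This set is closed in $C(X)$, and it is non-empty by Lemma \ref{lem:envelope}(1). For closed sets $A,C\subset X$ define
\begin{equation}\label{eq:S}
\cS(A,C)=\{f\in\cL:\ \Phi_f(A)\cap\Phi_f(C\cup Y)=\emptyset\}.
\end{equation}
By compactness of $A$ and $C\cup Y$, this is an open subset of $\cL$.

Choose a countable family $\mathcal C$ of compact subsets of $X\setminus Y$, with $\emptyset\in\mathcal C$, such that every point of $X\setminus Y$ has arbitrarily small neighborhoods in $\mathcal C$. Let $C\in\mathcal C$. By Theorem \ref{thm:density} and the Lindel\"of property, $X\setminus(C\cup Y)$ is covered by closed sets $A_{C,n}$, $n\in\N$, such that each $\cS(A_{C,n},C)$ is dense. By Baire's theorem,
\[
\bigcap_{C\in\mathcal C}\ \bigcap_{n\in\N}\cS(A_{C,n},C)
\]
is a dense $G_\delta$ subset of $\cL$. Let $f$ belong to it, and let $x\notin Y$ and $y\ne x$. There is $C\in\mathcal C$ with $y\in C\cup Y$ and $x\notin C$. Then $x\in A_{C,n}$ for some $n$, and therefore $\Phi_f(x)\ne\Phi_f(y)$.
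\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemma \ref{lem:td} below]
The implication $(1)\Rightarrow(2)$ is trivial. Suppose that $\Phi_f:X\to C(G,[0,1])$ is an embedding. For $y\in Y$ the value $f(gy)$ depends only on $gG^\circ$. Hence the orbit map of $f|_Y$ for the action of $G/G^\circ$ is injective, which proves $(2)\Rightarrow(3)$.

Assume $(3)$. Choose $0<c\le1$ such that $\{g:|g|\le c\}$ is compact. The map $\varphi\mapsto c\varphi$ embeds $\Lip_1(G,d/c)$ into $\Lip_1(G,d)$. Replacing $d$ by $d/c$, we may therefore assume that the closed unit ball is compact. Lemma \ref{lem:td} gives an embedding $h_0:Y\to\Lip_1(G)$, and Theorem \ref{thm:generic} extends it to an embedding of $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Parts $(a)$ and $(b)$ follow because $G/G^\circ$ is trivial, respectively discrete. For $(c)$ we use the theorem of Gutman, Levin and Meyerovitch \cite[Theorem 1.1]{GLM23}. It states that an action of a group $\Gamma$ by homeomorphisms on a finite-dimensional compact metrizable space embeds into $[0,1]^\Gamma$ if, for every $n$, the points with orbit of size at most $n$ form a set of dimension less than $n/2$. Apply it to $Y$ and a countable dense subgroup $\Gamma\le G$; finite $\Gamma$-orbits are $G$-orbits. We obtain $f\in C(Y,[0,1])$ whose translates separate the points of $Y$. This is condition $(3)$ of Theorem \ref{thm:main}.
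\end{proof}

\begin{rem}
Theorem \ref{thm:generic} needs some assumption on the metric. Let $G=\R$ and $d(s,t)=\min\{|s-t|,\frac12\}$, and let $G$ act on $X=[-\infty,\infty]$ by translation. The map sending $-\infty$ and $\infty$ to the constants $0$ and $1$ has no continuous equivariant extension $X\to\Lip_1(G)$.
\end{rem}

\subsection{Density theorem}

\begin{thm}\label{thm:density}
Assume the hypotheses of Theorem \ref{thm:generic}, and use the notation \eqref{eq:L} and \eqref{eq:S}. Let $C\subset X\setminus Y$ be compact and $p\in X\setminus(C\cup Y)$. Then $p$ has a closed neighborhood $A$ such that $\cS(A,C)$ is dense in $\cL$.
\end{thm}

\begin{proof}
\emph{Step 1: a function with a corner, and the choice of $A$.}
The stabilizer of $p$ is a closed subgroup that does not contain $G^\circ$. By Theorem \ref{thm:structure}(2), there are a one-parameter subgroup $\gamma$ and $t_0\in\R$ with $\gamma(t_0)p\ne p$. By Lemma \ref{lem:envelope}(3) and rescaling, some function in $C(X,[0,1])$ with orbital Lipschitz constant at most $1$ separates these two points. Approximating it by Lemma \ref{lem:main} below, we get an orbitally $C^1$ function $u$ with $\Lip(u)<\infty$ and $u(\gamma(t_0)p)\ne u(p)$. By the mean value theorem, $D_\gamma u(\gamma(t_1)p)\ne0$ for some $t_1$.

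Since $\cS(gA,gC)=\cS(A,C)$ for all $g\in G$, we may replace $(p,C)$ by $(\gamma(t_1)p,\gamma(t_1)C)$. After adding a constant to $u$ and possibly changing its sign, we have
\[
u(p)=0,\qquad D_\gamma u(p)>0.
\]
Choose open sets $O\ni p$ and $O'\supset C$ such that $\overline O$, $\overline{O'}$ and $Y$ are pairwise disjoint and $D_\gamma u>0$ on $O$. Choose $\tau>0$ with $\gamma([-\tau,\tau])p\subset O$ and $\gamma([-\tau,\tau])C\subset O'$. Then $u(\gamma(-\tau)p)<0<u(\gamma(\tau)p)$. Hence $p$ has a closed neighborhood $A$ such that
\begin{equation}\label{eq:A}
\gamma([-\tau,\tau])x\subset O\quad\text{and}\quad u(\gamma(-\tau)x)<0<u(\gamma(\tau)x)\qquad(x\in A).
\end{equation}

Let $K\subset X\setminus Y$ be a compact neighborhood of $\overline O\cup\overline{O'}$. Lemma \ref{lem:envelope}(3) provides $\chi,\chi_0\in C(X,[0,1])$, with finite orbital Lipschitz constants and vanishing outside $K$, such that
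\[
\chi=1\text{ on }O\cup O',\qquad \chi_0=1\text{ on }O,\qquad\chi_0=0\text{ on }O'.
\]
Put $\zeta=\chi_0|u|$ and $m(g)=\min\{|g|,\frac12\}$. Multiplying $u$ by a small positive constant, we arrange that $\Lip(\zeta)\le1$ and $0\le\zeta\le\frac12$. Consequently
\begin{equation}\label{eq:zeta}
|\zeta(gx)-\zeta(x)|\le m(g)\qquad(x\in X,\ g\in G).
\end{equation}

Now fix $f\in\cL$ and $0<\delta<1$. We shall find an element of $\cS(A,C)$ within $2\delta$ of $f$.

\medskip\noindent
\emph{Step 2: making room in the Lipschitz condition.}
By Lemma \ref{lem:envelope}(2) there is $w\in C(X,[0,1])$ with $\Lip(w)\le1$, $w|_K=0$ and $w|_Y=1$. Put $w_1=(w-\frac12)_+$ and
\[
f_*=\max\Big\{\tfrac12-w_1,\ \min\big\{f,\ \tfrac12+w_1\big\}\Big\}.
\]
Then $0\le f_*\le1$, $\Lip(f_*)\le1$ and $f_*=f$ on $Y$, so $f_*\in\cL$. Also $f_*=\frac12$ on $K$. If $x\in K$, then $w(gx)\le|g|$, and therefore
\begin{equation}\label{eq:slack}
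|f_*(gx)-f_*(x)|\le w_1(gx)\le|g|-m(g)\qquad(x\in K,\ g\in G).
\end{equation}

\medskip\noindent
\emph{Step 3: smoothing on $O\cup O'$.}
Choose $\eta>0$ with $\eta\,(4+\Lip(\chi))\le\delta/2$. By Lemma \ref{lem:main} there is an orbitally $C^1$ function $F:X\to[0,1]$ with $\|F-f\|_\infty\le\eta$ and $\Lip(F)\le1+\eta$. Put $f_1=(1-\chi)f+\chi F$. The identity
\begin{align*}
f_1(gx)-f_1(x)={}&\big(1-\chi(gx)\big)\big(f(gx)-f(x)\big)+\chi(gx)\big(F(gx)-F(x)\big)\\
&+\big(\chi(gx)-\chi(x)\big)\big(F(x)-f(x)\big)
\end{align*}
gives $\Lip(f_1)\le1+\eta+\eta\Lip(\chi)$. Since $\|f_1-f\|_\infty\le\eta$, we also have $|f_1(gx)-f_1(x)|\le|g|+2\eta$. Using the first bound when $|g|\le\frac12$ and the second otherwise, we obtain
\begin{equation}\label{eq:f1}
|f_1(gx)-f_1(x)|\le|g|+\tfrac\delta2\,m(g)\qquad(x\in X,\ g\in G).
\end{equation}

\medskip\noindent
\emph{Step 4: the perturbation.} Define
\[
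f_2=(1-\delta)f_1+\delta f_*+\tfrac\delta2\,\zeta.
\]

\begin{claim}
We have $f_2\in\cL$ and $\|f_2-f\|_\infty\le2\delta$.
\end{claim}

\begin{proof}
Outside $K$, and in particular on $Y$, the function $f_2$ agrees with $(1-\delta)f+\delta f_*$, which lies in the convex set $\cL$. On $K$ we have $0\le f_2\le(1-\delta)+\frac\delta2+\frac\delta4<1$. So $f_2\in C(X,[0,1])$ and $f_2|_Y=f_0$. Moreover $\|f_2-f\|_\infty\le\eta+\delta+\frac\delta4\le2\delta$.

It remains to show that $|f_2(gx)-f_2(x)|\le|g|$. This is clear if neither $x$ nor $gx$ lies in $K$. Otherwise we may assume $x\in K$, replacing $(x,g)$ by $(gx,g^{-1})$ if necessary. Then \eqref{eq:zeta}, \eqref{eq:slack} and \eqref{eq:f1} give
\[
|f_2(gx)-f_2(x)|\le(1-\delta)\Big(|g|+\tfrac\delta2m(g)\Big)+\delta\big(|g|-m(g)\big)+\tfrac\delta2m(g)\le|g|.\qedhere
\]
\end{proof}

Finally let $x\in A$ and $y\in C\cup Y$. By construction,
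\[
f_2=(1-\delta)F+\tfrac\delta2+\tfrac\delta2|u|\ \text{ on }O,\qquad f_2=(1-\delta)F+\tfrac\delta2\ \text{ on }O'.
\]
By \eqref{eq:A}, the function $t\mapsto u(\gamma(t)x)$ has a zero $t_x\in(-\tau,\tau)$, and its derivative there is positive. Hence $t\mapsto f_2(\gamma(t)x)$ is not differentiable at $t_x$. On the other hand, $t\mapsto f_2(\gamma(t)y)$ is differentiable throughout $(-\tau,\tau)$: for $y\in C$ the path stays in $O'$, and for $y\in Y$ it is constant. Thus $\Phi_{f_2}(x)\ne\Phi_{f_2}(y)$, and $f_2\in\cS(A,C)$.
\end{proof}

\subsection{Main lemma}

\begin{lem}\label{lem:main}
Let $f\in C(X,[0,1])$ satisfy $\Lip(f)\le1$, and let $\eta>0$. There is an orbitally $C^1$ function $F:X\to[0,1]$ with $\|F-f\|_\infty\le\eta$ and $\Lip(F)\le1+\eta$.
\end{lem}

\begin{proof}
We average over a small compact subgroup and then mollify on a Lie quotient. Mollification does not commute with the action, but we shall see that the error is a small multiple of $|g|$.

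\medskip\noindent
\emph{Step 1: passing to a Lie group.}
Let $G_1$ be as in Theorem \ref{thm:structure}(1), and choose $0<r_1\le1$ with $B_{r_1}\subset G_1$. Let $N\subset B_{\eta r_1/4}$ be a compact normal subgroup of $G_1$ such that $H=G_1/N$ is a Lie group, and let $\pi:G_1\to H$ be the quotient map. The function
\[
f_N(x)=\int_Nf(nx)\,dn
\]
is continuous and $N$-invariant, takes values in $[0,1]$, and satisfies $\|f_N-f\|_\infty\le\eta r_1/4$. Conjugation by $g\in G_1$ preserves the Haar probability measure of $N$, so $f_N(gx)=\int_Nf(gnx)\,dn$. Therefore
\begin{equation}\label{eq:fN}
|f_N(gx)-f_N(x)|\le|g|\qquad(x\in X,\ g\in G_1).
\end{equation}
If $g\notin G_1$, then $|g|\ge r_1$ and $|f_N(gx)-f_N(x)|\le|g|+\eta r_1/2$. Hence $\Lip(f_N)\le1+\eta/2$. If $H$ is discrete, all one-parameter subgroups lie in $N$, and $F=f_N$ is as required. So assume $\dim H\ge1$.

Define $P:H\times X\to[0,1]$ by $P(\pi(g),x)=f_N(gx)$. This is well defined by $N$-invariance, and continuous because $\pi$ is open. For $g\in G_1$, $h\in H$ and $x\in X$, the definition and \eqref{eq:fN} give
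\begin{equation}\label{eq:P}
P(h,gx)=P(h\pi(g),x),\qquad |P(\pi(g)h,x)-P(h,x)|\le|g|.
\end{equation}

\medskip\noindent
\emph{Step 2: mollification.}
Fix a Euclidean norm on the Lie algebra $\mathfrak h$ of $H$, and a smooth probability density $\kappa$ supported in its unit ball. For $\varepsilon>0$ define $F_\varepsilon\in C(X,[0,1])$ by
\[
F_\varepsilon(x)=\int_{\mathfrak h}P(\exp(\varepsilon v),x)\,\kappa(v)\,dv.
\]
For small $\varepsilon$, the map $v\mapsto\exp(\varepsilon v)$ is a diffeomorphism from the open ball of radius $2$ onto an open subset of $H$. It carries $\kappa(v)\,dv$ to $\psi_\varepsilon(h)\,dh$, where $dh$ is a right Haar measure and $\psi_\varepsilon\in C_c^\infty(H)$. By \eqref{eq:P}, for every one-parameter subgroup $\gamma$,
\[
F_\varepsilon(\gamma(t)x)=\int_HP(h,x)\,\psi_\varepsilon\big(h\,\pi(\gamma(-t))\big)\,dh.
\]
The continuous homomorphism $\pi\circ\gamma:\R\to H$ is smooth. Differentiating under the integral sign shows that $F_\varepsilon$ is orbitally $C^1$.

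\medskip\noindent
\emph{Step 3: the Lipschitz constant.}
Write $T_g=\Ad(\pi(g))$ for $g\in G_1$. Choose $r>0$ such that $V=\{g:|g|\le r\}$ is a compact subset of $G_1$ on which $\|T_g-I\|\le\frac12$ in operator norm. By Lemma \ref{lem:rep},
\begin{equation}\label{eq:Ad}
\|T_g-I\|\le2|g|/r\qquad(g\in V).
\end{equation}
For a linear map $T$ of $\mathfrak h$ with $\|T-I\|\le\frac12$, put $\kappa_T(v)=\kappa(Tv)\,|\det T|$. This is a probability density supported in the ball of radius $2$, and it is a smooth function of $(T,v)$. By the mean value theorem there is a constant $c$, depending only on $\kappa$, such that
\begin{equation}\label{eq:kappa}
\int_{\mathfrak h}|\kappa_T-\kappa|\,dv\le c\,\|T-I\|.
\end{equation}
Set
\[
\sigma(\varepsilon)=\sup\big\{|P(\pi(g)\exp(\varepsilon v),x)-P(\pi(g),x)|:\ g\in V,\ \|v\|\le2,\ x\in X\big\}.
\]
By compactness, $\sigma(\varepsilon)\to0$ as $\varepsilon\to0$. Taking $g=e$ shows that $\|F_\varepsilon-f_N\|_\infty\le\sigma(\varepsilon)$.

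Let $g\in V$, $a=\pi(g)$ and $T=T_g$. Since $\exp(\varepsilon v)\,a=a\exp(\varepsilon T^{-1}v)$, the first formula in \eqref{eq:P} and a linear change of variables yield
\[
F_\varepsilon(gx)=\int_{\mathfrak h}P(a\exp(\varepsilon v),x)\,\kappa_T(v)\,dv.
\]
As $\kappa_T-\kappa$ has integral zero, it follows that
\begin{align*}
F_\varepsilon(gx)-F_\varepsilon(x)={}&\int_{\mathfrak h}\big[P(a\exp(\varepsilon v),x)-P(\exp(\varepsilon v),x)\big]\,\kappa(v)\,dv\\
&+\int_{\mathfrak h}\big[P(a\exp(\varepsilon v),x)-P(a,x)\big]\,\big(\kappa_T(v)-\kappa(v)\big)\,dv.
\end{align*}
We bound the first integral by \eqref{eq:P}, and the second by \eqref{eq:Ad} and \eqref{eq:kappa}. This gives
\[
|F_\varepsilon(gx)-F_\varepsilon(x)|\le\Big(1+\frac{2c\,\sigma(\varepsilon)}r\Big)|g|\qquad(g\in V).
\]
If $g\notin V$, then $|g|>r$, and comparison with $f_N$ gives
\[
|F_\varepsilon(gx)-F_\varepsilon(x)|\le\Big(1+\frac\eta2\Big)|g|+2\sigma(\varepsilon)\le\Big(1+\frac\eta2+\frac{2\sigma(\varepsilon)}r\Big)|g|.
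\]
The numbers $c$ and $r$ do not depend on $\varepsilon$, and $\|F_\varepsilon-f\|_\infty\le\eta/4+\sigma(\varepsilon)$. Hence $F=F_\varepsilon$ has all the required properties once $\varepsilon$ is small enough.
\end{proof}

\subsection{The totally disconnected quotient}

In \cite{GHO26} an embedding is made Lipschitz by applying an injective smoothing operator built from the heat flow. We borrow this idea, with averages over compact open subgroups in place of the heat flow.

\begin{lem}\label{lem:td}
Let $Q=G/G^\circ$. If $(Y,Q)$ embeds into $C(Q,[0,1])$, then $(Y,G)$ embeds into $\Lip_1(G)$.
\end{lem}

\begin{proof}
Let $f\in C(Y,[0,1])$ have an injective orbit map, and let $K_1\supset K_2\supset\cdots$ be the subgroups of $Q$ given by Theorem \ref{thm:structure}(3). Choose $0<r_n\le1$ such that the image of $B_{r_n}$ in $Q$ lies in $K_n$. The continuous function $f_n(y)=\int_{K_n}f(ky)\,dk$ takes values in $[0,1]$ and is invariant under $B_{r_n}$. Hence $\Lip(f_n)\le1/r_n$. With $c_n=2^{-n}r_n$, the function
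\[
F=\sum_{n\ge1}c_nf_n
\]
belongs to $C(Y,[0,1])$ and satisfies $\Lip(F)\le1$.

Suppose $\Phi_F(y)=\Phi_F(y')$, and put $\xi(q)=f(qy)-f(qy')$ for $q\in Q$. Then $\sum_nc_nP_n\xi=0$, where $P_n$ is the operator on bounded continuous functions on $Q$ given by $(P_n\xi)(q)=\int_{K_n}\xi(kq)\,dk$. These operators have norm one, and $P_mP_n=P_{\min\{m,n\}}$ by the two-sided invariance of Haar measure on a compact group. Applying $P_m$, we get
\[
\sum_{n<m}c_nP_n\xi+\Big(\sum_{n\ge m}c_n\Big)P_m\xi=0\qquad(m\in\N).
\]
By induction $P_m\xi=0$ for all $m$. Since $P_m\xi\to\xi$ pointwise, $\xi=0$, and so $y=y'$. Thus $\Phi_F$ is an embedding.
\end{proof}

\section{Groups that are not locally compact}

\subsection{Proof of the theorem}

We join two points of $\Lip_1(G,d')$ by chains along which a continuous orbitally $d$-Lipschitz function changes arbitrarily little. The idea is related to Megrelishvili's example of a $G$-space that embeds into no compact $G$-space \cite{Meg88}.

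\begin{proof}[Proof of Theorem \ref{thm:negative}]
Let $\rho$ be a compatible metric on $Z$. The formula $d(g,h)+\max_{z\in Z}\rho(gz,hz)$ defines a compatible right-invariant metric on $G$. Taking it in place of $d$, we may assume that
\begin{equation}\label{eq:Z}
\rho(gz,z)\le|g|\qquad(g\in G,\ z\in Z).
\end{equation}
Let $U$ be as in Definition \ref{def:star}. Choose $0<R\le1$ with $B_R\subset U$, and put $r_n=4^{-n}R$. For each $n\in\N$ choose $0<\theta_n\le R/4$ such that
\begin{equation}\label{eq:theta}
B_{r_n}\not\subset AB_{\theta_n}A\qquad\text{for every finite }A\subset B_R.
\end{equation}
Define
\[
d'=d+\sum_{n\ge1}2^{-n}\min\{1,d/\theta_n\}.
\]
This is a compatible right-invariant metric, and $d(g,h)\ge\theta_n$ implies $d'(g,h)\ge2^{-n}$. Let $X=\Lip_1(G,d')$ and
\[
\beta(h)=\tfrac12\big(\tfrac R2-|h|\big)_+.
\]
The function $\beta$ is non-zero, takes values in $[0,\frac14]$, and is $\frac12$-Lipschitz for $d'$. Here and below, $|\cdot|$ and $B_r$ refer to $d$.

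\begin{claim}
If $F\in C(X)$ satisfies $|F(g\varphi)-F(\varphi)|\le|g|$ for all $g\in G$ and $\varphi\in X$, then $F(\beta)=F(0)$.
\end{claim}

\begin{proof}
Fix $n\in\N$ and $\varepsilon>0$. The compact set $\{(\varphi,\psi)\in X^2:|F(\varphi)-F(\psi)|\ge\varepsilon\}$ is covered by the open sets $\{(\varphi,\psi):\varphi(h)\ne\psi(h)\}$, $h\in G$. Hence there is a finite non-empty $E\subset G$ such that
\[
\varphi|_E=\psi|_E\quad\Longrightarrow\quad|F(\varphi)-F(\psi)|<\varepsilon.
\]
Put $A=(E\cup E^{-1})\cap B_R$, and use \eqref{eq:theta} to choose $g\in B_{r_n}\setminus AB_{\theta_n}A$. Then
\begin{equation}\label{eq:far}
d'(a,Eg)\ge2^{-n}\qquad(a\in E\cap B_{R/2}).
\end{equation}
Indeed, otherwise $w=bga^{-1}$ lies in $B_{\theta_n}$ for some $b\in E$. This gives $|b|\le|w|+|a|+|g|<R$, so that $g=b^{-1}wa\in AB_{\theta_n}A$, a contradiction.

Let $\varphi_j=j2^{-n}\beta$ for $0\le j\le2^n$. For $j<2^n$ define
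\[
\psi_j=\min\big\{\varphi_{j+1},\ \varphi_j+\tfrac12d'(\cdot,Eg)\big\}\in X.
\]
On $Eg$ we have $\psi_j=\varphi_j$, which means that $g\psi_j=g\varphi_j$ on $E$. We also have $\psi_j=\varphi_{j+1}$ on $E$. Outside $B_{R/2}$ this holds because both functions vanish, and on $E\cap B_{R/2}$ it follows from \eqref{eq:far} and $\varphi_{j+1}-\varphi_j\le2^{-n}/4$. Comparing the values of $F$ along the chain $\varphi_{j+1},\ \psi_j,\ g\psi_j,\ g\varphi_j,\ \varphi_j$, we find
\[
|F(\varphi_{j+1})-F(\varphi_j)|\le2\varepsilon+2r_n.
\]
Summing over $j$ and letting $\varepsilon\to0$ gives $|F(\beta)-F(0)|\le2^{n+1}r_n=2^{1-n}R$. Since $n$ is arbitrary, the claim follows.
\end{proof}

Let $\Psi:X\to Z$ be continuous and equivariant. By \eqref{eq:Z}, the claim applies to $F(\varphi)=\rho(\Psi(\varphi),\Psi(0))$. Hence $\Psi(\beta)=\Psi(0)$, and $\Psi$ is not injective.
\end{proof}

\subsection{Examples}

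A Polish group is \textbf{strongly non-locally compact} if for every non-empty open set $V$ there is a non-empty open set $W$ such that no finite family of two-sided translates of $W$ covers $V$. Malicki \cite{Mal08} proved that the unitary group of $\ell^2$ and the isometry group of the Urysohn space are of this kind.

\begin{prop}\label{prop:star}
A Polish group $G$ has property $(\star)$ in each of the following cases.
\begin{enumerate}[$(1)$]
\item $G$ is strongly non-locally compact.
\item $G$ is not locally compact, and for some neighborhood $U$ of $e$ the maps $g\mapsto aga^{-1}$, $a\in U$, are equicontinuous at $e$.
\end{enumerate}
The equicontinuity in $(2)$ holds for abelian groups, for groups with a compatible bi-invariant metric, and for Banach--Lie groups.
\end{prop}

\begin{proof}
In case (1), take $U=G$ and translate $W$ so that it contains $e$.

In case (2), it suffices to consider closed symmetric neighborhoods $V$ of $e$. If $V$ were totally bounded for $d$, then by symmetry it would be totally bounded for the metric $d(g,h)+d(g^{-1},h^{-1})$. This metric is complete on a Polish group \cite[\S1.2]{BK96}, so $V$ would be compact. Hence there is $\theta>0$ such that $V\not\subset B_\theta E$ for every finite $E\subset G$. Choose a neighborhood $W$ of $e$ with $aWa^{-1}\subset B_\theta$ for all $a\in U$. For finite $A\subset U$ we have $AWA\subset B_\theta AA$, so $V\not\subset AWA$.

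The last assertion is clear for the first two classes. In a Banach--Lie group, $\exp$ is a local homeomorphism at $0$, $a\exp(v)a^{-1}=\exp(\Ad(a)v)$, and $\|\Ad(a)\|$ is bounded near $e$.
\end{proof}

\begin{prop}\label{prop:exotic}
There is a Polish group $G$, not locally compact, for which conditions $(1)$ and $(2)$ of Theorem \ref{thm:main} are equivalent for every t.d.s.\ and every compatible right-invariant metric.
\end{prop}

\begin{proof}
Let $G$ consist of the homeomorphisms of $[0,\infty)$ that are piecewise linear on each compact interval, with finitely many pieces there and with rational slopes and break points. Let $V_n$, $n\ge0$, be the pointwise stabilizer of $[0,n]$. Every conjugate of $V_n$ contains some $V_m$, so these subgroups form a neighborhood base for a metrizable group topology. It is separable because each $V_n$ has countable index. If a sequence is Cauchy for the two-sided uniformity, then its terms and their inverses stabilize on every compact interval, so it converges in $G$. Thus $G$ is Polish. Each index $[V_n:V_{n+1}]$ is infinite, so $G$ is not locally compact.

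Let $\Phi_f:X\to C(G,[0,1])$ be an embedding, and put $\delta_n=\inf\{|g|:g\notin V_{n+1}\}>0$. By compactness of $X$ there are integers $0=m_0<m_1<\cdots$ such that $|f(gx)-f(x)|\le\delta_n$ whenever $n\ge1$, $g\in V_{m_n}$ and $x\in X$. Choose $a\in G$ with $a(n)=m_n$ for all $n$, so that $aV_na^{-1}=V_{m_n}$. Define $F(x)=\min\{1,\delta_0\}f(ax)$. Then $\Phi_F$ is injective. Each $g\ne e$ lies in $V_n\setminus V_{n+1}$ for some $n\ge0$, and writing $agx=(aga^{-1})ax$ gives $|F(gx)-F(x)|\le\delta_n\le|g|$. Hence $\Phi_F$ embeds $X$ into $\Lip_1(G)$.
\end{proof}

\appendix

\section{Extension of orbital Lipschitz functions}

The next lemma applies McShane's extension formula \cite{McS34} along orbits.

\begin{lem}\label{lem:envelope}
Suppose that $\{g\in G:|g|\le1\}$ is compact. Let $(X,G)$ be a t.d.s.\ and let $Y\subset X$ be closed and invariant.
\begin{enumerate}[$(1)$]
\item Every $f_0\in C(Y,[0,1])$ with $\Lip(f_0)\le1$ extends to some $f\in C(X,[0,1])$ with $\Lip(f)\le1$.
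\item If $K\subset X\setminus Y$ is compact, there is $w\in C(X,[0,1])$ with $\Lip(w)\le1$, $w|_K=0$ and $w|_Y=1$.
\item If $K_0,K_1\subset X$ are closed and disjoint, there is $\chi\in C(X,[0,1])$ with $\Lip(\chi)<\infty$, $\chi|_{K_0}=0$ and $\chi|_{K_1}=1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\in C(X,[0,1])$ and $\lambda\ge1$ put
\[
E_\lambda v(x)=\inf_{g\in G}\big(v(gx)+\lambda|g|\big).
\]
Clearly $0\le E_\lambda v\le v$. The infimum may be restricted to the compact set $\{|g|\le1\}$, so $E_\lambda v$ is continuous. Moreover,
\[
E_\lambda v(hx)=\inf_{g\in G}\big(v(gx)+\lambda|gh^{-1}|\big)\le E_\lambda v(x)+\lambda|h|,
\]
and by symmetry $\Lip(E_\lambda v)\le\lambda$. Note that $E_\lambda v(x)=v(x)$ whenever $v(x)\le v(gx)+\lambda|g|$ for all $g$.

For (1), take a continuous extension $v:X\to[0,1]$ of $f_0$ and let $f=E_1v$. For (2), take $v$ equal to $0$ on $K$ and to $1$ on $Y$, and let $w=E_1v$. In both cases $E_1v=v$ on $Y$, because $Y$ is invariant and $\Lip(v|_Y)\le1$. For (3), take $v$ equal to $0$ on $K_0$ and to $1$ on a neighborhood of $K_1$. This neighborhood contains $B_rK_1$ for some $0<r\le1$, and $\chi=E_{1/r}v$ is as required.
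\end{proof}

\section{A lemma on linear representations}

The following estimate is proved by the familiar device of taking powers. The same device is used in \cite[Section 2]{GHO26} to compare a compatible metric with a Riemannian one.

\begin{lem}\label{lem:rep}
Let $G_1\le G$ be a subgroup containing $V=\{g:|g|\le r\}$, where $r>0$. Let $g\mapsto T_g$ be a representation of $G_1$ on a Euclidean space with $\|T_g-I\|\le\frac12$ for all $g\in V$. Then $\|T_g-I\|\le2|g|/r$ for all $g\in V$.
\end{lem}

\begin{proof}
Let $g\in V\setminus\{e\}$ and $n=\lfloor r/|g|\rfloor$, so that $n\ge r/(2|g|)$ and $g^j\in V$ for $0\le j\le n$. The operator $S=\frac1n\sum_{j=0}^{n-1}T_g^j$ satisfies $\|S-I\|\le\frac12$. Hence it is invertible and $\|S^{-1}\|\le2$. From $T_g^n-I=n(T_g-I)S$ we obtain
\[
\|T_g-I\|\le\frac1n\,\|T_{g^n}-I\|\,\|S^{-1}\|\le\frac1n\le\frac{2|g|}r.\qedhere
\]
\end{proof}

\end{document}
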